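# Clifford eversion and sums of four squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam and Snowden proved that symmetric and supersymmetric monoidal $\mathbb Z/q$-graded supercategories are equivalent, provided $q$ is a multiple of 4 and of the Bott period of the ground field. We determine exactly when such an equivalence exists, for every field of characteristic not 2, every abelian grading group and every symmetric factor system. The condition is that the square of the symmetry be a sum of four squares in each 2-torsion degree. When it holds, we obtain an equivalence of symmetric monoidal 2-categories, which completes a proof left open by Sam and Snowden. When it fails, there is no equivalence of any kind. We also determine which fields have a Brauer–Wall reference category in the sense of Kawasumi.

## 1. Introduction

### 1.1. Setting

Let $k$ be a field of characteristic not 2 and let $\Lambda$ be an abelian group. We follow the terminology of [SS]. A *supercategory* is a small category enriched in super vector spaces. It is *nice* if it has finite direct sums, images of even idempotents, and an odd isomorphism $X\to\Pi X$ for every object $X$. A *$\Lambda$-supercategory* is a family $(A_a)_{a\in\Lambda}$ of supercategories. We write $\mathrm{SVec}$ for finite-dimensional super vector spaces.

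Let $\omega=(p,\omega_1,\omega_2,\omega_\sharp)$ consist of a symmetric biadditive form $(a,b)\mapsto p_{ab}\in\mathbb Z/2$ and functions $\omega_1,\omega_2\colon\Lambda^3\to k^\times$ and $\omega_\sharp\colon\Lambda^2\to k^\times$. An *$\omega$-symmetry* on a monoidal $\Lambda$-supercategory is a family of isomorphisms $\beta_{X,Y}\colon X\otimes Y\to Y\otimes X$, of parity $p_{ab}$ for $X\in A_a$ and $Y\in A_b$, such that
$$(g\otimes f)\,\beta=(-1)^{p_{ab}(|f|+|g|)+|f||g|}\,\beta\,(f\otimes g)$$
and
$$[a|c][a|b]=\omega_1(a;b,c)[a|bc],\quad [a|c][b|c]=\omega_2(a,b;c)[ab|c],\quad [b|a][a|b]=\omega_\sharp(a,b).\tag{R}$$
Here $[a|b]$ is $\beta$ applied to adjacent factors of degrees $a$ and $b$, the symbol $[a|bc]$ is $\beta_{X,Y\otimes Z}$, and associators are suppressed.

Moving one $\beta$ past another, by naturality or by the interchange law, costs the Koszul sign of their parities. With this rule and (R), each of the words
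$$\begin{gathered}{}[a|d][a|c][a|b],\qquad [a|d][b|d][c|d],\qquad [a|d][a|c][b|d][b|c],\\ {}[b|c][a|c][a|b],\qquad [b|a][c|a][a|c][a|b],\qquad [a|b][b|a][a|b]\end{gathered}\tag{W}$$
can be reduced in two ways. The fourth is reduced to $[a|b][a|c][b|c]$, by moving either $[b|c]$ past $[a|bc]$ or $[a|b]$ past $[ba|c]$. The reductions agree exactly when

- (F1) $\omega_1(a;b,c)\,\omega_1(a;b+c,d)=\omega_1(a;c,d)\,\omega_1(a;b,c+d)$,
- (F2) $\omega_2(a,b;d)\,\omega_2(a+b,c;d)=\omega_2(b,c;d)\,\omega_2(a,b+c;d)$,
- (F3) $\omega_1(a;c,d)\,\omega_1(b;c,d)\,\omega_2(a,b;c+d)=(-1)^{p_{ac}p_{bd}}\omega_2(a,b;c)\,\omega_2(a,b;d)\,\omega_1(a+b;c,d)$,
- (F4) $\omega_1(a;b,c)/\omega_1(a;c,b)=(-1)^{p_{ac}(p_{ab}+p_{bc})}\,\omega_2(b,a;c)/\omega_2(a,b;c)$,
- (F5) $\omega_1(a;b,c)\,\omega_2(b,c;a)\,\omega_\sharp(a,b+c)=\omega_\sharp(a,b)\,\omega_\sharp(a,c)$,
- (F6) $\omega_\sharp(a,b)=\omega_\sharp(b,a)$.

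We then call $\omega$ a *factor system*. It is *even* if $p=0$. The trivial system is denoted $1$.

For $\Lambda=\mathbb Z/q$ with $q$ even, the cases $p=0$ and $p_{ab}=ab$ are the even and odd symmetric S-factor systems of [SS, §3.3]. Their $\omega$-symmetries are the symmetries and type II supersymmetries of [SS]. We use three of their examples:

- the odd system $\mathsf A$, for $4\mid q$, with $\mathsf A_1=1$, $\mathsf A_2=(-1)^{ab\binom c2}$ and $\mathsf A_\sharp=(-1)^{\binom a2\binom b2}$;
- the odd system $\mathsf B$ on $\mathbb Z/2$, defined when $k$ contains a primitive eighth root of unity $\zeta_8$;
- the even system $\mathsf D$, with $\mathsf D_1=\mathsf D_2=(-1)^{abc}$ and $\mathsf D_\sharp=(-1)^{ab}$.

Let $\mathrm{Mon}(\omega)$ be the 2-category of nice monoidal $\Lambda$-supercategories with an $\omega$-symmetry. As in [SS], its 1-morphisms are graded monoidal superfunctors preserving $\beta$, and its 2-morphisms are even monoidal natural transformations. Its objects are the symmetric pseudomonoids in a symmetric monoidal 2-category $\mathcal C(\omega)$, constructed in §6. This is the 2-category of all nice $\Lambda$-supercategories, with symmetry $X\boxtimes Y\mapsto\Pi^{p_{ab}}Y\boxtimes X$.

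### 1.2. Previous results

Let $s(k)$ be the *level* of $k$: the least number of squares with sum $-1$, or $\infty$.

Following a proposal of Kapranov [Ka], Sam and Snowden [SS, Theorem 1.2 and §8.5] proved that Clifford eversion is an equivalence between symmetric and supersymmetric monoidal $\mathbb Z/q$-supercategories. They assume that $4\mid q$ and that the Clifford algebra $\mathrm{Cl}_n$ is a matrix superalgebra for some $n\mid q$. The second assumption means that $8\mid q$ or $s(k)\le2$; see (5.1) below. They also state that eversion is an equivalence of symmetric monoidal 2-categories [SS, §8.7], but leave the proof as an open problem. Two further problems in [SS, §1.9] ask for a cohomological understanding of factor systems and for a conceptual explanation of eversion.

Three other works are close to ours.

- Davydov and Nikshych [DN] classify braided and symmetric graded extensions over algebraically closed fields using Eilenberg–Mac Lane cohomology, building on [ENO].
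- Keidar and Ragimov [KR] classify twisted symmetries on graded objects by maps to Picard spectra. They show that a twist of a $\mathbb Z$-grading is trivial if its braiding in degree 1 is that of an invertible object. The same principle underlies our construction.
- Kawasumi [Kw] classifies weakly pointed fusion supercategories, assuming that $k$ has a *Brauer–Wall reference category*. He shows that one exists over $\mathbb C$ and $\mathbb R$, but not over $\mathbb F_5$.

To my knowledge, no necessary and sufficient condition for eversion over a general field was known, even for $\Lambda=\mathbb Z/4$.

### 1.3. New results

Let $\mathrm{BW}(k)$ be the Brauer–Wall group of central simple superalgebras, written additively. For $u\in k^\times$, let $\gamma_u$ be the class of $k[x]/(x^2-u)$ with $x$ odd. Let $Q(k)$ be the set $\mathbb Z/2\times k^\times/k^{\times2}$ with the group law
$$(e,u)(e',u')=(e+e',(-1)^{ee'}uu').$$
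We call $(e,u)$ even or odd according to $e$. Wall's theorem [Wa], [Lam, Ch. IV] gives an exact sequence
$$0\to\mathrm{Br}(k)\to\mathrm{BW}(k)\xrightarrow{\ \delta\ }Q(k)\to0,\qquad\delta(\gamma_u)=(1,2u).$$
Here we have composed Wall's map with the automorphism $(e,u)\mapsto(e,2^eu)$. For a factor system $\omega$, put
$$\theta_\omega(a)=(p_{aa},\,\omega_\sharp(a,a))\in Q(k).$$

**Theorem A.** *For every factor system $\omega$, the map $\theta_\omega$ is a homomorphism, and the following are equivalent.*

- (a) *$\omega_\sharp(a,a)$ is a sum of four squares in $k$ for every $a\in\Lambda$ with $2a=0$.*
- (b) *$\theta_\omega=\delta\lambda$ for some homomorphism $\lambda\colon\Lambda\to\mathrm{BW}(k)$.*
- (c) *$\mathcal C(1)$ and $\mathcal C(\omega)$ are equivalent as symmetric monoidal 2-categories.*
- (d) *$\mathrm{Mon}(1)$ and $\mathrm{Mon}(\omega)$ are equivalent as 2-categories.*

In (d), the equivalence need not respect gradings, linear structures or forgetful functors.

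To describe the equivalences, write $\widehat M$ for the nice envelope of a supercategory $M$. Write $M\boxtimes N$ for the nice envelope of the enriched product. Call $M$ *invertible* if $M\simeq\widehat D$ for a central simple superalgebra $D$. The class $[M]=[D]\in\mathrm{BW}(k)$ then determines $M$ up to equivalence.

An *extension* is a nice monoidal $\Lambda$-supercategory $P$ with invertible pieces, such that the unit $\mathrm{SVec}\to P_0$ and all products $P_a\boxtimes P_b\to P_{a+b}$ are equivalences. Its *type* is the homomorphism $\lambda_P(a)=[P_a]$. An *$\omega$-extension* is an extension with an $\omega$-symmetry. Rescaling and the group law $*$ on factor systems are defined in §2.

**Theorem B.**

1. *Every extension has an $\omega$-symmetry for some factor system $\omega$, and $\omega$ is unique up to rescaling.*
2. *The type is a bijection from equivalence classes of $\omega$-extensions to homomorphisms $\lambda\colon\Lambda\to\mathrm{BW}(k)$ with $\delta\lambda=\theta_\omega$.*
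3. *For every $\omega$-extension $P$ and every factor system $\eta$, the operation $A\mapsto(P_a\boxtimes A_a)_a$ is an equivalence $\mathrm{Mon}(\eta)\to\mathrm{Mon}(\omega*\eta)$. It is also a symmetric monoidal equivalence $\mathcal C(\eta)\to\mathcal C(\omega*\eta)$.*

This explains eversion. Invertible supercategories commute up to a factor system automatically, and the only obstruction to reaching a given system is the pullback of Wall's sequence to $\mathrm{Ext}(\Lambda,\mathrm{Br}(k))$.

**Corollary C.** *Let $\Lambda=\mathbb Z/q$ with $q$ even, allowing $q=0$.*

1. *For any odd factor system $\omega$, we have $\mathrm{Mon}(1)\simeq\mathrm{Mon}(\omega)$ if and only if $8\mid q$ or $s(k)\le4$.*
2. *Under the hypotheses of [SS], Clifford eversion is an equivalence of symmetric monoidal 2-categories.*

For $q=4$, there is therefore no equivalence over $\mathbb Q$ or $\mathbb R$. There is one over the level 4 fields $\mathbb Q_2$ and $\mathbb Q(\sqrt{-7})$, where Clifford eversion is not defined.

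**Theorem D.**

1. *A homomorphism $\theta\colon\Lambda\to Q(k)$ equals $\theta_\omega$ for some $\omega$ if and only if $\zeta_8\in k$ or $\theta(a)$ is even whenever $2a=0$. The rescaling classes of such $\omega$ then form a torsor under the group of graded monoidal equivalence classes of extensions of type $0$.*
2. *The field $k$ has a Brauer–Wall reference category if and only if $\sqrt{-1}\notin k$ or $\zeta_8\in k$.*

Extensions of type 0 are the pointed supercategories, which are described by Gu–Wen supercohomology (see [Kw]). Thus part 1 answers the question about factor systems in the symmetric case. We do not classify factor systems that are only braided.

## 2. Rescaling and products

Multiplying $\beta$ by a function $\phi(a,b)\in k^\times$ multiplies $\omega_1(a;b,c)$, $\omega_2(a,b;c)$ and $\omega_\sharp(a,b)$ respectively by
$$\frac{\phi(a,b)\phi(a,c)}{\phi(a,b+c)},\qquad\frac{\phi(a,c)\phi(b,c)}{\phi(a+b,c)},\qquad\phi(a,b)\phi(b,a).$$
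We call this *rescaling*. It preserves (F1)–(F6), the map $\theta_\omega$, and the isomorphism class of $\mathrm{Mon}(\omega)$.

Call $\omega$ *normalised* if its three functions equal 1 whenever an argument is 0. Every factor system can be rescaled to a normalised one, as follows. By (F1) and (F2), the quantities
$$u(a)=\omega_1(a;0,c)=\omega_1(a;b,0),\qquad v(c)=\omega_2(0,b;c)=\omega_2(a,0;c)$$
depend on one variable only. By (F3), $u(0)=v(0)$. Rescaling with $\phi(a,0)=u(a)^{-1}$ and $\phi(0,c)=v(c)^{-1}$ makes $u=v=1$. The remaining values are then 1 by (F3) with $a=b=0$ or $c=d=0$, by (F5) with $b=c=0$, and by (F6).

Let $\omega$ and $\eta$ have forms $p$ and $p'$. Define $\omega*\eta$ to have form $p+p'$ and
$$\begin{aligned}(\omega*\eta)_1(a;b,c)&=(-1)^{p_{ab}p'_{ac}}\,\omega_1\eta_1,\\(\omega*\eta)_2(a,b;c)&=(-1)^{p_{bc}p'_{ac}}\,\omega_2\eta_2,\\(\omega*\eta)_\sharp(a,b)&=(-1)^{p_{ab}p'_{ab}}\,\omega_\sharp\eta_\sharp.\end{aligned}\tag{2.1}$$
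In each case the exponent is $p$ of the crossing applied first in (R), times $p'$ of the crossing applied second.

This is a factor system. The new signs do not affect (F1), (F2) or (F6). In (F3) they contribute $p_{ac}p'_{bd}+p'_{ac}p_{bd}$. In (F4) they contribute $p_{ac}(p'_{ab}+p'_{bc})+p'_{ac}(p_{ab}+p_{bc})$. These are the required cross terms. In (F5), the term $p_{ab}p'_{ac}+p_{ac}p'_{ab}$ occurs twice and cancels.

The law $*$ is associative. Even systems are central and invertible, and $\omega*\omega$ is even, so factor systems form a group. Clearly $\theta_{\omega*\eta}=\theta_\omega\theta_\eta$.

For $A\in\mathrm{Mon}(\omega)$ and $B\in\mathrm{Mon}(\eta)$, put $(A\odot B)_a=A_a\boxtimes B_a$. Give it the componentwise tensor product and the symmetry $\beta^A\boxtimes\beta^B$. The rule
$$(g\boxtimes g')(f\boxtimes f')=(-1)^{|f||g'|}\,gf\boxtimes g'f'$$
shows that $A\odot B\in\mathrm{Mon}(\omega*\eta)$. Up to equivalence, $\odot$ is associative, with unit the extension $I$ having $I_a=\mathrm{SVec}$ for all $a$. A product of extensions is an extension, and types add. On extensions, $\odot$ is the operation called stacking in [Kw].

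## 3. Extensions

For $D$ central simple, superfunctors $\widehat D\to\widehat D$ are finite-dimensional modules over $D\otimes D^{\mathrm{op}}\cong\mathrm{End}_k(D)$. They therefore form a copy of $\mathrm{SVec}$, in which the equivalences are the lines. Hence:

> **(U)** Between any two equivalences $M\to N$ of invertible supercategories, the natural transformations form a line spanned by a homogeneous isomorphism.

Let $\Sigma$ be the swap $X\boxtimes Y\mapsto Y\boxtimes X$. For $M$ invertible, choose an isomorphism $t\colon\mathrm{id}\Rightarrow\Sigma$ on $M\boxtimes M$. By (U), $t_\Sigma\circ t$ is a scalar, well defined modulo squares.

**Lemma 3.1.** $(|t|,\ t_\Sigma\circ t)=\delta([M])$.

*Proof.* For $M\boxtimes N$ we may use $t_M\boxtimes t_N$. By the interchange law, the left side is therefore a homomorphism $\mathrm{BW}(k)\to Q(k)$.

For $M=\widehat D$, the isomorphism $t$ is a unit of $D\otimes D$ implementing the swap, and the scalar is $t^2$. If $D$ is purely even, take the Goldman element, whose square is 1 [KMRT, §3.A]. If $D=k[x]/(x^2-u)$, put $x_1=x\otimes1$, $x_2=1\otimes x$ and $t=x_1-x_2$. Then $x_2t=-tx_1$, $x_1t=-tx_2$ and $t^2=2u$.

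So the two sides agree on $\mathrm{Br}(k)$ and on the $\gamma_u$. These generate $\mathrm{BW}(k)$ by Wall's sequence. ∎

The parity statement also appears in [Kw, §2], and the element $x_1-x_2$ is the one used in [SS, §8.2].

**Proposition 3.2.** *Theorem B(1) holds, and $\theta_\omega=\delta\lambda_P$ for every $\omega$-extension $P$.*

*Proof.* By (U), there is a homogeneous isomorphism $\beta\colon\otimes\Rightarrow\otimes\circ\Sigma$ on each $P_a\boxtimes P_b$, unique up to a scalar. Let $p_{ab}$ be its parity.

In each relation (R), the two composites are isomorphisms between the same two equivalences. They therefore have the same parity and are proportional. This shows that $p$ is symmetric and biadditive, and it defines $\omega_1,\omega_2,\omega_\sharp$. Reducing the words (W) gives (F1)–(F6).

On $P_a\boxtimes P_a$, the map $\beta$ is the image under $\otimes$ of an isomorphism $t\colon\mathrm{id}\Rightarrow\Sigma$. Lemma 3.1 gives the last claim. ∎

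**Lemma 3.3.** *Let $P$ be a $1$-extension of type $0$. There is a symmetric monoidal functor $a\mapsto U_a\in P_a$ from the discrete category $\Lambda$, with even structure maps. Consequently $P\simeq I$.*

*Proof.* The objects $X$ with $\mathrm{End}(X)=k$, together with their even isomorphisms, form a Picard groupoid. It has two isomorphism classes $X,\Pi X$ in each degree. The sign $\beta_{X,X}=\pm1$ is multiplicative in $X$. By naturality, it changes when $X$ is replaced by $\Pi X$.

So the objects with $\beta_{X,X}=1$ form a strictly commutative Picard groupoid with $\pi_0=\Lambda$. Such a groupoid comes from a two-term complex of abelian groups [De, §1.4]. Every such complex is isomorphic in the derived category to the sum of its cohomology groups, which gives the section $U$. The functors $V\mapsto V\otimes U_a$ then give $I\simeq P$. ∎

**Lemma 3.4.** *Let $P$ be a nice monoidal $\Lambda$-supercategory whose unit $\mathrm{SVec}\to P_0$ is an equivalence. Suppose that for each $b$ there are $X\in P_{-b}$ and $Y\in P_b$ with $X\otimes Y\ne0$. Then $P$ is an extension.*

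*Proof.* We omit tensor signs between objects. Put $V=XY$. After replacing $Y$ by $\Pi Y$ if necessary, there are even maps $i\colon\mathbf 1\to V$ and $r\colon V\to\mathbf 1$ with $ri=1$. Let $\mu\colon P_a\boxtimes P_b\to P_{a+b}$ be the product, and put $\sigma(Z)=ZX\boxtimes Y$.

For $W\in P_0$ there is a natural isomorphism $MW\boxtimes Y\cong M\boxtimes WY$, determined by its value at $W=\mathbf 1$. Its image under $\mu$ is the associator, because this holds at $W=\mathbf 1$. Taking $W=NX$ gives an even natural isomorphism
$$\kappa\colon\sigma\mu(M\boxtimes N)\cong M\boxtimes NV$$
whose image under $\mu$ is an associativity map.

It follows that $g\mapsto(1\otimes r)\,\kappa\,\sigma(g)\,\kappa^{-1}(1\otimes i)$ is inverse to $\mu$ on Hom spaces. Every $Z\in P_{a+b}$ is a summand of $ZV\cong\mu\sigma(Z)$, so $\mu$ is an equivalence.

In particular, $\mathrm{End}(X)\otimes\mathrm{End}(Y)\cong\mathrm{End}(V)$ is a matrix superalgebra. Hence $D=\mathrm{End}(Y)$ is finite-dimensional and central simple. Every $N\in P_b$ is a summand of $NV\cong(NX)Y$, which is a sum of copies of $Y$ and $\Pi Y$. Thus $P_b\simeq\widehat D$. ∎

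## 4. Existence and uniqueness of $\omega$-extensions

Let $L$ be a free abelian group with ordered basis $(e_i)$ and coordinates $(x_i)$. We use two standard facts about its cohomology with trivial coefficients. Every symmetric 2-cocycle is a coboundary. Also $H^n(L,M)=\mathrm{Hom}(\bigwedge^nL,M)$, so a class vanishes if it vanishes on all subgroups of finite rank.

**Lemma 4.1.** *Let $\lambda\colon L\to\mathrm{BW}(k)$ be a homomorphism. Let $p$ be a symmetric biadditive form such that $p_{aa}$ is the parity of $\delta\lambda(a)$. Then there is an extension of type $\lambda$ whose factor system has form $p$.*

*Proof.* We use the obstruction theory of [ENO, §8]. Choose invertible $P_a$ of class $\lambda(a)$ and equivalences $\mu_{a,b}\colon P_a\boxtimes P_b\to P_{a+b}$. By (U), associators exist and have a well-defined parity $o_3(a,b,c)$. Comparing parities in the pentagon shows that $o_3$ is a cocycle.

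Any other choice of $\mu$ is evenly isomorphic to $\Pi^{\nu(a,b)}\mu_{a,b}$ for a 2-cochain $\nu$, and this changes $o_3$ by $\partial\nu$. So $[o_3]\in H^3(L,\mathbb Z/2)$ depends only on $\lambda$.

If $o_3=0$, the associators are even. The pentagons then commute up to a 4-cocycle $o_4$ with values in $k^\times$, and rescaling the associators changes $o_4$ by an arbitrary coboundary. If $[o_4]=0$, we obtain an extension. Indeed, one of the two lines $E\in P_0\simeq\mathrm{SVec}$ has an even isomorphism $E\otimes E\cong E$. Tensoring with $E$ on either side is an equivalence, so $E$ is a unit [EGNO, §§2.1–2.2].

*Rank one.* Both obstruction groups vanish, and Proposition 3.2 gives the form $p$. Let $K$ be a $\mathbb Z$-graded extension with $[K_1]=\gamma_1$. Its form is $ab$.

*Finite rank.* Pull back rank one extensions along the $x_i$ and take their $\odot$-product. This has type $\lambda$, and its form is the diagonal part of $p$. For each $i<j$ with $p(e_i,e_j)=1$, multiply by
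$$(x_i+x_j)^*K\odot(-x_i)^*K\odot(-x_j)^*K.$$
This factor has type 0 and form $x_i(a)x_j(b)+x_j(a)x_i(b)$. The resulting product has form $p$.

*Arbitrary rank.* The class $[o_3]$ vanishes on subgroups of finite rank, so we may choose $\mu$ with $o_3=0$. Let $p^\mu_{ab}$ be the parity of $\mu_{a,b}\cong\mu_{b,a}\Sigma$. As in Proposition 3.2, $p^\mu$ is symmetric and biadditive and has the same diagonal as $p$. That part of the argument does not use the pentagon.

So $p_{ab}-p^\mu_{ab}=\nu(a,b)+\nu(b,a)$ for a biadditive $\nu$. Replacing $\mu$ by $\Pi^\nu\mu$ keeps $o_3=0$ and makes $p^\mu=p$.

Now restrict to a subgroup of finite rank. There we already have an extension of type $\lambda$ and form $p$, whose product we may write as $\Pi^{\nu'}\mu$. Both products have $o_3=0$ and form $p$, so $\nu'$ is a symmetric cocycle. Write $\nu'=\partial f$. The autoequivalences $\Pi^{f(a)}$ of $P_a$ transport that extension to one with product $\mu$. Hence $[o_4]$ vanishes on every subgroup of finite rank, and so it vanishes. ∎

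**Lemma 4.2.** *Let $\omega$ be a factor system on $L$. Let $\lambda\colon L\to\mathrm{BW}(k)$ be a homomorphism with $\delta\lambda(e_i)=\theta_\omega(e_i)$ for all $i$. Then there is an $\omega$-extension of type $\lambda$.*

*Proof.* Since $a\mapsto p_{aa}$ is additive, Lemma 4.1 applies. It gives an extension $P$ of type $\lambda$ with a factor system $\omega_P$ of the same form as $\omega$. The pointwise quotient $\eta=\omega_P/\omega$ is an even factor system. We modify the associator and the symmetry of $P$ until $\eta=1$.

Put $\tau(a,b,c)=\eta_1(a;b,c)/\eta_1(a;c,b)$. As the commutator of a 2-cocycle, it is bimultiplicative and alternating in $(b,c)$. By (F4) and (F2), the same holds in $(a,b)$. Define a trimultiplicative function $h$ by $h(e_i,e_j,e_l)=\tau(e_i,e_j,e_l)^{-1}$ for $i<j<l$, and by 1 on the other basis triples.

Multiplying the associator $X(YZ)\to(XY)Z$ by $h$ preserves the pentagon and triangle axioms. It multiplies $\eta_1(a;b,c)$ by $h(a,b,c)h(b,c,a)/h(b,a,c)$. It therefore multiplies $\tau$ by the antisymmetrisation of $h$, which is $\tau^{-1}$.

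Now each $\eta_1(a;-,-)$ is a symmetric cocycle, so a rescaling makes $\eta_1=1$. By (F2)–(F4), $\eta_2$ is then a symmetric 2-cocycle with values in $\mathrm{Hom}(L,k^\times)$. A rescaling multiplicative in the second variable makes $\eta_2=1$ and keeps $\eta_1=1$.

By (F5) and (F6), $\eta_\sharp$ is now symmetric and bimultiplicative. Each $\eta_\sharp(e_i,e_i)$ is a square, by Proposition 3.2 and the hypothesis. Hence $\eta_\sharp(a,b)=\phi(a,b)\phi(b,a)$ for a bimultiplicative $\phi$. Rescaling by $\phi^{-1}$ finishes the proof. ∎

Since $\delta$ is onto, a homomorphism $\lambda$ as in Lemma 4.2 always exists. Then $\theta_\omega=\delta\lambda$ by Proposition 3.2. Every $\Lambda$ is a quotient of some $L$, so **$\theta_\omega$ is always a homomorphism**.

**Proof of Theorem B(2).** Proposition 3.2 shows that the type of an $\omega$-extension lifts $\theta_\omega$.

*Existence.* Suppose $\delta\lambda=\theta_\omega$, and assume $\omega$ is normalised. Choose a surjection $\pi\colon L\to\Lambda$ with kernel $R$. Lemma 4.2 gives a $\pi^*\omega$-extension $P$ of type $\lambda\pi$, which we may take to be strict. Its restriction to $R$ is a 1-extension of type 0. Lemma 3.3 gives a symmetric monoidal functor $r\mapsto U_r$ on $R$, with $U_0=\mathbf 1$.

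Because $\omega$ is normalised, the maps $\beta_{U_r,Z}$ are even, and the scalars in (R) are 1 whenever one degree lies in $R$. So $U$ is a braided functor to the centre of $P$, and we can form the usual de-equivariantisation $\bar P$. It has the objects of $P$, graded through $\pi$, and
$$\mathrm{Hom}_{\bar P}(X,Y)=\mathrm{Hom}_P(X,Y\otimes U_{a-b})\qquad(X\in P_a,\ Y\in P_b,\ a-b\in R).$$
Composition uses the isomorphisms $U_r\otimes U_{r'}\cong U_{r+r'}$. The tensor product of morphisms also uses $\beta_{U_r,-}$ to move $U_r$ to the right.

The functor $P\to\bar P$ is strict monoidal. The identity of $U_r$ defines an even isomorphism $u_r\colon U_r\to\mathbf 1$ in $\bar P$. Hence each $P_a\to\bar P_{\pi(a)}$ is an equivalence, and $\bar P$ is an extension of type $\lambda$.

The image of $\beta$ in $\bar P$ satisfies (R) for $\omega$, so it remains to check naturality. Every morphism of $\bar P$ is a morphism of $P$ followed by some $1\otimes u_r$. By construction, $u_r\otimes1_Z=(1_Z\otimes u_r)\beta_{U_r,Z}$. The second relation in (R) gives
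$$\beta_{Y,Z}(1\otimes u_r\otimes1)=(1\otimes1\otimes u_r)(\beta_{Y,Z}\otimes1)(1\otimes\beta_{U_r,Z})=(1\otimes1\otimes u_r)\beta_{Y\otimes U_r,Z}.$$
This is naturality in the first variable. The third relation in (R) gives it in the second.

*Uniqueness.* Let $P$ and $P'$ be $\omega$-extensions of type $\lambda$. By the existence part, there is an extension $P^-$ of type $-\lambda$ for the $*$-inverse of $\omega$. By Lemma 3.3, its product with $P$ or $P'$, in either order, is equivalent to $I$. Thus $P\simeq P\odot P^-\odot P'\simeq P'$. ∎

The last paragraph also shows that $P\odot-\colon\mathrm{Mon}(\eta)\to\mathrm{Mon}(\omega*\eta)$ is an equivalence, with inverse $P^-\odot-$. This is the first half of Theorem B(3).

## 5. Sums of four squares

Write $(u,v)_k$ for the Brauer class of a quaternion algebra. Clifford algebras define a homomorphism from the Witt group to $\mathrm{BW}(k)$ with $\langle u\rangle\mapsto\gamma_u$. It sends every scalar multiple of $\langle1,-u,-v,uv\rangle$ to $(u,v)_k$ [Lam, Ch. V, §3]. Put $\epsilon_u=\gamma_1+\gamma_{-u}$, so that $\delta(\epsilon_u)=(0,u)$. Then
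$$\gamma_u+\gamma_{-u}=0,\qquad2\epsilon_u=(-1,u)_k,\qquad4\gamma_u=(-1,-1)_k.\tag{5.1}$$

**Lemma 5.1.** *For $u\in k^\times$, the following are equivalent:*

- (i) *$u$ is a sum of four squares;*
- (ii) *$(-1,u)_k\in4\,\mathrm{Br}(k)$;*
- (iii) *$(-1,u)_k\in2\,\mathrm{Br}(k)$.*

*Proof.* Write $\{u_1,\dots,u_j\}_n\in H^j(k,\mu_n^{\otimes j})$ for the cup product of Kummer classes. For $n=2,4$, let $\partial$ be the connecting map of
$$1\to\mu_n\to\mu_{2n}\to\mu_2\to1.$$
A class in $H^2(k,\mu_2)=\mathrm{Br}(k)[2]$ lies in $n\mathrm{Br}(k)$ exactly when $\partial$ kills it.

Odd squares are 1 modulo 8, so $\mu_8^{\otimes2}$ is the trivial Galois module $\mathbb Z/8$. The class $(-1,u)_k$ is the cup product of $-1\in H^0(k,\mu_2)$ with $\{-1,u\}_8\in H^2(k,\mathbb Z/8)$. Since $\partial(-1)=\{-1\}_n$, we get
$$(-1,u)_k\in n\mathrm{Br}(k)\iff\{-1,-1,u\}_n=0.\tag{5.2}$$
For $n=2$ this criterion is known; compare [LLT].

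By Merkurjev–Suslin [MS, Theorem 12.2], $\{v,w,u\}_2=0$ if and only if $u$ is a reduced norm of the quaternion algebra $(v,w)$. Taking $v=w=-1$ shows that (iii) implies (i). Clearly (ii) implies (iii).

Assume (i), and write $u=v+w$ with $v$ and $w$ sums of two squares. If $v$ or $w$ is zero, then $(-1,u)_k=0$. Otherwise, $v$ and $w$ are norms from $k(\sqrt{-1})^\times$. In that field $-4=(1+\sqrt{-1})^4$, so the projection formula gives $\{-4,v\}_4=\{-4,w\}_4=0$. The Steinberg relation $\{v/u,w/u\}_4=0$ gives
$$\{-1,u\}_4=\{u,u\}_4=\{v,u\}_4+\{u,w\}_4-\{v,w\}_4.$$
Hence $\{-4,-1,u\}_4=0$. Also $\{4,-1,u\}_4=2\{2,-1,u\}_4=0$. So $\{-1,-1,u\}_4=0$, and (5.2) gives (ii). ∎

**Proof of (a) ⇔ (b) in Theorem A.** Write $\theta=\theta_\omega$. Every odd element of $Q(k)$ has square $(0,-1)$.

Assume (b). Let $2a=0$ and $\theta(a)=(e,u)$. If $e=1$, then $-1$ is a square, so every element of $k$ is a sum of two squares. If $e=0$, then $\lambda(a)=\epsilon_u+y$ with $y\in\mathrm{Br}(k)$. Doubling gives $(-1,u)_k=-2y$, and Lemma 5.1 gives (a).

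Assume (a). The map $\theta$ kills $4\Lambda$. The bounded group $\Lambda/8\Lambda$ is a direct sum of cyclic groups. Let $a\in\Lambda$ represent a generator of a summand of order $n$. It suffices to find a $\delta$-preimage of $\theta(a)$ that is killed by $n$.

- **$n=8$.** Use the appropriate $\epsilon_u$ or $\gamma_u$ and (5.1).
- **$n=4$.** If $\theta(a)$ is even, use $\epsilon_u$. Suppose $\theta(a)=\delta(\gamma_u)$ is odd. Write $4a=8b$ and put $a'=2a-4b$. Then $2a'=0$ and $\theta(a')=(0,-1)$, so $-1$ is a sum of four squares. By Lemma 5.1, $(-1,-1)_k=4y$ for some $y\in\mathrm{Br}(k)$. Use $\gamma_u-y$.
- **$n=2$.** Write $2a=8b$ and put $a'=a-4b$. Then $2a'=0$ and $\theta(a')=\theta(a)$. If this element is odd, then $-1$ is a square, so $2\gamma_u=0$ for every $u$. If it is $(0,u)$, then $(-1,u)_k=2y$ for some $y\in\mathrm{Br}(k)$ by Lemma 5.1. Use $\epsilon_u-y$. ∎

## 6. The symmetric monoidal 2-categories

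We use the definitions of symmetric monoidal bicategories, their functors, and symmetric pseudomonoids from [DS] and [SP, Ch. 2].

Let $\mathcal C$ be the 2-category of nice $\Lambda$-supercategories, graded superfunctors and even natural transformations. It is symmetric monoidal under $\Sigma$ and the product
$$(A\boxtimes B)_c=\bigoplus_{a+b=c}A_a\boxtimes B_b.$$
Functors and natural transformations out of a product are determined by their restrictions to the objects $X_1\boxtimes\dots\boxtimes X_n$. On those objects, the coherence diagrams for $\boxtimes$ and $\Sigma$ commute strictly. We therefore compute on them, one multidegree at a time, and suppress brackets.

### 6.1. Construction of $\mathcal C(\omega)$

On $A_a\boxtimes B_b$, put $T(X\boxtimes Y)=\Pi^{p_{ab}}Y\boxtimes X$. It comes with a natural isomorphism $\xi\colon\Sigma\Rightarrow T$ of parity $p_{ab}$. Any pair $(T,\xi)$ with this property would serve equally well below. For $G=G_1\boxtimes G_2$ and $G'=G_2\boxtimes G_1$, define the pseudonaturality cell
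$$\xi_G\circ G'(\xi)^{-1}\colon G'T\Rightarrow TG.$$
It is even, compatible with composition, and natural for even 2-morphisms.

A *word* is a composite $W$ of copies of $T$ applied to adjacent factors. Let $\Sigma_W$ be the corresponding permutation functor. Define $\xi_W\colon\Sigma_W\Rightarrow W$ recursively by
$$\xi_{W_2W_1}=W_2(\xi_{W_1})\circ(\xi_{W_2})_{\Sigma_{W_1}}.$$
This rule is associative. If $\Sigma_W=\Sigma_{W'}$, say that an even 2-cell $\psi\colon W\Rightarrow W'$ has *value* $z\in k^\times$ when
$$\psi\circ\xi_W=z^{-1}\xi_{W'}.$$
A cell is determined by its value, and values multiply under composition. Since $\psi$ is even, whiskering it by a word does not change its value.

Define the two hexagonators and the syllepsis
$$\rho_1\colon[a|c][a|b]\Rightarrow[a|bc],\qquad\rho_2\colon[a|c][b|c]\Rightarrow[ab|c],\qquad\rho_\sharp\colon[b|a][a|b]\Rightarrow\mathrm{id}$$
to have values $\omega_1$, $\omega_2$ and $\omega_\sharp$. They are even because $p$ is symmetric and biadditive. They are modifications because the pseudonaturality cells were also defined by transport along $\xi$.

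The other cells in the axioms are interchangers and pseudonaturality cells, each of which moves one $T$ past another. By the interchange law and the naturality of $\xi$, the value of such a cell is the Koszul sign of the two parities. Thus values obey exactly the reduction rules of §1.1.

The four braiding axioms, the first syllepsis axiom and the symmetry axiom compare the two reductions of the six words (W); they are displayed in [SS, §§4.2–4.3]. They therefore hold by (F1)–(F6). The second syllepsis axiom reads
$$\omega_1(c;a,b)\,\omega_2(a,b;c)\,\omega_\sharp(a+b,c)=\omega_\sharp(a,c)\,\omega_\sharp(b,c),$$
and follows from (F5) and (F6). This defines $\mathcal C(\omega)$.

A pseudomonoid $(A,m)$ in $\mathcal C$ is a nice monoidal $\Lambda$-supercategory. An even isomorphism $m\Rightarrow mT$ can be written uniquely as $m(\xi)\circ\beta$, with $\beta$ of parity $p$. Pasting these cells along a word gives $m(\xi_W)\circ\beta_W$, where $\beta_W$ is the same word in $\beta$. Compatibility with a cell $W\Rightarrow W'$ of value $z$ therefore says that $\beta_W=z\beta_{W'}$. For $\rho_1,\rho_2,\rho_\sharp$, these equations are (R). Hence $\mathrm{Mon}(\omega)$ is the 2-category of symmetric pseudomonoids in $\mathcal C(\omega)$.

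### 6.2. Completion of Theorem B(3)

Let $P$ be an $\omega$-extension and put $F=P\odot-\colon\mathcal C\to\mathcal C$. This is an equivalence because each $P_a$ is invertible. Define
$$\chi\colon FA\boxtimes FB\to F(A\boxtimes B),\qquad(M\boxtimes X)\boxtimes(N\boxtimes Y)\mapsto(M\otimes N)\boxtimes(X\boxtimes Y).$$
This is an equivalence, natural in $A$ and $B$. The unit, associator and unit constraints of $P$ supply the remaining data of a monoidal functor. Its two axioms are the pentagon and triangle axioms of $P$, tensored with identities.

Write $T,\xi,\rho$ for the structure of $\mathcal C(\eta)$, and $T^+,\xi^+,\rho^+$ for that of $\mathcal C(\omega*\eta)$. The symmetry of $P$ gives $\hat\beta=\beta\boxtimes1\colon F(\Sigma)\chi\Rightarrow\chi\Sigma$. Define
$$\Theta=\chi(\xi^+)\circ\hat\beta\circ F(\xi)^{-1}\colon F(T)\chi\Rightarrow\chi T^+,\qquad\text{where }F(\xi)=1\boxtimes\xi.$$
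Its parity is $(p+p')+p+p'=0$. It is a modification, by the definition of the pseudonaturality cells.

Three axioms remain, one for each $\rho_j\colon W\Rightarrow W'$ with $j\in\{1,2,\sharp\}$. They say that
$$\chi(\rho_j^+)\circ\Theta_W=\Theta_{W'}\circ F(\rho_j).\tag{6.1}$$
Here $W=T_2T_1$ has two letters, $\Theta_W=\Theta_2\circ F(T_2)(\Theta_1)$ is the pasting, and $W'$ has at most one letter. We compute
$$\begin{aligned}\Theta_W\circ F(\xi_W)&=\Theta_2\circ F(T_2)\big(\chi(\xi_1^+)\circ\hat\beta_1\big)\circ F(\xi_2)\\&=\chi T_2^+(\xi_1^+)\circ\Theta_2\circ F(T_2)(\hat\beta_1)\circ F(\xi_2)\\&=(-1)^{|\beta_1||\xi_2|}\,\chi T_2^+(\xi_1^+)\circ\Theta_2\circ F(\xi_2)\circ\hat\beta_1\\&=(-1)^{|\beta_1||\xi_2|}\,\chi(\xi_W^+)\circ\hat\beta_2\hat\beta_1.\end{aligned}$$
The second line uses the naturality of the even cell $\Theta_2$. The third uses the naturality of $F(\xi_2)$.

By (R), $\hat\beta_2\hat\beta_1=\omega_j\hat\beta_{W'}$. After precomposition with $F(\xi_W)$, the two sides of (6.1) are therefore $\chi(\xi^+_{W'})\hat\beta_{W'}$ multiplied respectively by
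$$(-1)^{|\beta_1||\xi_2|}\,\omega_j\,(\omega*\eta)_j^{-1}\qquad\text{and}\qquad\eta_j^{-1}.$$
These scalars are equal by (2.1). So $F$ is a symmetric monoidal equivalence. ∎

Theorem B now gives (b) ⇒ (c) in Theorem A. Passing to symmetric pseudomonoids gives (c) ⇒ (d).

## 7. The converse

We prove (d) ⇒ (b) by recognising extensions from the 2-category $\mathrm{Mon}(\omega)$ alone. Assume $\omega$ is normalised. Then $\mathrm{Mon}(\omega)$ has a bi-initial object $S$, namely $\mathrm{SVec}$ in degree 0 and zero elsewhere. Call a 1-morphism a *0-equivalence* if it is an equivalence in degree 0.

**Lemma 7.1.** *Every equivalence $\mathrm{Mon}(1)\simeq\mathrm{Mon}(\omega)$ preserves and reflects 0-equivalences.*

*Proof.* Call $B$ *residually trivial* if any two distinct parallel 2-morphisms between 1-morphisms into $B$ remain distinct after composition with some $G\colon B\to S$. This notion is preserved by equivalences of 2-categories.

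We claim that such a $B$ is concentrated in degree 0. Let $B'$ consist of the pairs $(X,f)$, where $f$ is an even endomorphism of $X$ and $G(f)=\mathrm{id}$ for all $G\colon B\to S$. Morphisms of $B'$ are the maps commuting with these endomorphisms. With the product $(X\otimes Y,f\otimes g)$, this is an object of $\mathrm{Mon}(\omega)$.

The rule $(X,f)\mapsto f$ is a monoidal endomorphism of the forgetful functor $B'\to B$. Every $G$ sends it to the identity, so it is the identity. If $X$ has nonzero degree, then $G(X)=0$ for all $G$, so $(X,0)\in B'$. Hence $X=0$, which proves the claim.

Now let $E$ be the nice envelope of the linearised groupoid of finite sets, placed in degree 0. By its universal property, $\mathrm{Hom}(E,A)$ is equivalent to $A_0$ with its even morphisms. Moreover, $E$ is residually trivial, because $k[\mathfrak S_m]$ acts faithfully on $(k^n)^{\otimes m}$ for $n\ge m$.

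A superfunctor between nice supercategories is an equivalence if it is one on even morphisms. So $f$ is a 0-equivalence if and only if $\mathrm{Hom}(B,f)$ is an equivalence for every residually trivial $B$. This characterisation uses only the 2-category. ∎

Consider the following property of an object $P$.

> **(★)** The map $S\to P$ is a 0-equivalence, and every 0-equivalence $A\to A'$ whose source receives a 1-morphism from $P$ is an equivalence.

The object $I\in\mathrm{Mon}(1)$ satisfies (★). Indeed, a map $I\to A$ provides an invertible object in every degree, and tensoring with it identifies $A_a$ with $A_0$. If (d) holds, Lemma 7.1 gives an object $P\in\mathrm{Mon}(\omega)$ satisfying (★). We show that $P$ is an extension.

Put
$$H=\{a\in\Lambda:P_a\otimes P_{-a}\ne0\}.$$
This is a subgroup, because $\beta$ reorders factors and a product of nonzero objects of $P_0\simeq\mathrm{SVec}$ is nonzero. By Lemma 3.4, the restriction of $P$ to $H$ is an $\omega|_H$-extension. Let $P_H$ denote this restriction, extended by zero to $\Lambda$.

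The projection $P\to P_H$ is a 1-morphism. To see this, let $X\in P_a$ and $Y\in P_b$ with $a\notin H$ and $a+b\in H$. We must show that $X\otimes Y=0$. Choose $Z\in P_{-a-b}$ and $W\in P_{a+b}$ with $Z\otimes W\ne0$. Since $a\notin H$, we have $X\otimes(Y\otimes Z)=0$. Thus $X\otimes Y$ is killed by tensoring with the nonzero super vector space $Z\otimes W$, so it is zero.

Over the algebraic closure $\bar k$, the map $\delta$ is bijective. By Theorem B(2), there is an $\omega$-extension $P'$ over $\bar k$. By the uniqueness statement, its restriction to $H$ is equivalent to the nice envelope of the scalar extension of $P|_H$. Regarding $P'$ as $k$-linear, we obtain 1-morphisms
$$P\to P_H\to P'_H\to P'$$
in $\mathrm{Mon}(\omega)$. The last one is a 0-equivalence, so by (★) it is an equivalence. Every $P'_a$ is nonzero, and hence $H=\Lambda$.

Thus $P$ is an $\omega$-extension, and Proposition 3.2 gives (b). This completes the proof of Theorem A. ∎

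## 8. Consequences

**Proof of Corollary C(1).** The element $\theta_\omega(1)$ is odd, so its square is $(0,-1)$.

- If $8\mid q$, then $\theta_\omega$ is trivial on the 2-torsion, and (a) holds.
- If $q\equiv4\pmod8$, then $\theta_\omega(q/2)=(0,-1)$, and (a) says that $s(k)\le4$.
- If $q\equiv2\pmod4$, then $\theta_\omega(1)^q=1$ forces $s(k)=1$, and (a) holds. ∎

Suppose $q\equiv4\pmod8$ and $s(k)=4$. The Clifford class $x$ of any odd-dimensional quadratic form satisfies $qx=(-1,-1)_k\ne0$, by (5.1). So no Clifford algebra can serve as $\lambda(1)$. Over $\mathbb Q_2$, one can instead take a rank one Clifford algebra tensored with the division algebra of invariant $1/8$.

**Proof of Corollary C(2).** In [SS], the generators of $\mathrm{Cl}_n$ square to 2. The free $\mathrm{Cl}_n$-module has endomorphism algebra $\mathrm{Cl}_n^{\mathrm{op}}$, so the supercategory of $\mathrm{Cl}_n$-modules has class $n\gamma_{-2}$. Their hypothesis gives $q\gamma_{-2}=0$. Also
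$$\delta(\gamma_{-2})=(1,-1)=\theta_{\mathsf{DA}}(1).$$
By Theorem B(2), there is a $\mathsf{DA}$-extension $P$ whose piece $P_n$ is equivalent to the supercategory of $\mathrm{Cl}_n$-modules.

For nice $M$, the functor $V\boxtimes X\mapsto V\otimes X$ identifies $P_n\boxtimes M$ with the $\mathrm{Cl}_n$-modules in $M$. It is fully faithful on free modules, and every module is a summand of a free one because $\mathrm{Cl}_n$ is separable. So $P\odot-$ is Clifford eversion. By Theorem B(3), it is a symmetric monoidal equivalence $\mathcal C(\eta)\to\mathcal C(\mathsf{DA}\eta)$ for every even $\eta$.

In [SS, §8.7], these 2-categories are labelled by the type I factor systems of their symmetric pseudomonoids. Passing from type II to type I multiplies an odd system by $\mathsf D$ [SS, §3.7]. In their notation, our equivalence is therefore
$$(\mathcal C,\Sigma,\eta)\to(\mathcal C,\mathrm T,\mathsf A\eta),$$
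as they asserted. ∎

If one instead multiplies the syllepsis by $(-1)^{ab}$, the same proof applies with $\gamma_2$ in place of $\gamma_{-2}$.

**Proof of Theorem D(1).** For necessity, suppose $\omega$ is normalised, $2a=0$ and $p_{aa}=1$. Let $x,y,z$ be the values of $\omega_1,\omega_2,\omega_\sharp$ with all arguments equal to $a$. Then (F3) gives $x^2=-y^2$, and (F5) gives $xy=z^2$. Hence $(z/x)^4=-1$, so $\zeta_8\in k$.

For sufficiency, let $e\colon\Lambda\to\mathbb Z/2$ be the parity of $\theta$. We first find a factor system with $p_{aa}=e(a)$. If $\zeta_8\in k$, pull back $\mathsf B$ along $e$. Otherwise $e$ kills the 2-torsion, so $2a\mapsto2e(a)$ is a well-defined map $2\Lambda/4\Lambda\to\mathbb Z/4$. It extends to $\Lambda/4\Lambda$, because $\mathbb Z/4$ is self-injective. The extended map lifts $e$, and we pull back $\mathsf A$ along it.

By the group law, it remains to realise homomorphisms into $k^\times/k^{\times2}$. It suffices to realise the identity of that group. Choose an $\mathbb F_2$-basis $(u_j)$. On $\mathbb Z/2$, rescaling the trivial system by $\phi(1,1)=\sqrt{u_j}$ gives a normalised even system with values in $k$ and $\omega_\sharp(1,1)=u_j$. Pull these systems back along the coordinate maps and take their pointwise product, which is finite at each argument.

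Finally, the systems with a given $\theta$ form a coset of the subgroup on which $\theta_\omega$ is trivial. By Theorem B(1) and B(2), rescaling classes in that subgroup correspond bijectively to graded monoidal equivalence classes of extensions of type 0. Under this bijection, $*$ corresponds to $\odot$. ∎

**Proof of Theorem D(2).** A reference category [Kw] is a semisimple rigid monoidal $\Pi$-supercategory with $\mathrm{End}(\mathbf 1)=k$ and two further properties. For simple $X$, the object $X\otimes X^*$ is a sum of copies of $\mathbf 1$ and $\Pi\mathbf 1$. Also, $X\mapsto[\mathrm{End}(X)]$ is a bijection from isomorphism classes of simple objects to $\mathrm{BW}(k)$.

Such a category is graded by $\mathrm{BW}(k)$ [Kw, §3.2]. By Lemma 3.4, it is an extension whose type is the identity.

Conversely, let $P$ be such an extension. Then $\bigoplus_aP_a$ clearly has all the required properties except rigidity. For $X\in P_a$, the functor $Y\mapsto\mathrm{Hom}(Y\otimes X,\mathbf 1)$ on the semisimple supercategory $P_{-a}$ is represented by an object $X^*$. Consider the induced map
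$$\mathrm{Hom}(W,Z\otimes X^*)\to\mathrm{Hom}(W\otimes X,Z).$$
For $W=Z'\otimes Y$ with $Y\in P_{-a}$, it is bijective, since both sides are $\mathrm{Hom}(Z',Z)\otimes\mathrm{Hom}(Y\otimes X,\mathbf 1)$. Every $W$ is a summand of a sum of such objects, so $X^*$ is a dual of $X$. The dual on the other side is obtained in the same way.

By Theorems B and D(1), an extension of identity type exists exactly when $\zeta_8\in k$ or $\mathrm{BW}(k)$ has no odd element of order 2. An odd element of order 2 forces $-1$ to be a square. If $-1$ is a square, then $\gamma_1$ is such an element by (5.1). ∎
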